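\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Path-valued branching processes and superprocesses\\
from one exponential martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li [\textit{Ann. Probab.} \textbf{42} (2014) 41--79] showed that a flow of
continuous-state branching processes with immigration, driven by common
noises, is a path-valued branching process in its parameter and a nonlocal
branching superprocess in time. We give a short self-contained proof of both
statements in full generality. Different increments of the flow use disjoint
parts of the noise, so It\^o's formula yields a bounded exponential martingale
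whose exponent solves a triangular system of ordinary differential equations.
The two transition semigroups come from two choices of the data in this system.
\end{abstract}

\section{Introduction}\label{sec1}

A continuous-state branching process (CB-process) records the size of a
population of infinitesimal individuals that reproduce independently. The
model goes back to Ji\v{r}ina (1958), and its version with immigration
(CBI-process) to Kawazu and Watanabe (1971). When first moments are finite, it
is specified by a \textit{branching mechanism} $\phi$ and an
\textit{immigration mechanism} $\psi$ of the forms
\begin{equation}\label{mech}
\begin{aligned}
\phi(\lambda)&=b\lambda+\tfrac12\sigma^2\lambda^2
 +\int_0^\infty(e^{-z\lambda}-1+z\lambda)\,m(dz),\\
\psi(\lambda)&=h\lambda+\int_0^\infty(1-e^{-z\lambda})\,n(dz).
\end{aligned}
\end{equation}
Here $b\in\mathbb R$, $\sigma,h\ge0$, and the measures $(z\wedge z^2)m(dz)$
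and $zn(dz)$ on $(0,\infty)$ are finite.

Stochastic equations allow many such processes to be run on the same noise;
see Bertoin and Le~Gall (2006), Dawson and Li (2006) and Fu and Li (2010).
Dawson and Li (2012) kept $\phi$ fixed and obtained a flow with independent
increments. A diffusion version with nonlinear drift was studied by Pardoux
and Wakolbinger (2015). Li (2014) let the branching mechanism vary along the
flow. The increments are then dependent, and the flow is a path-valued
analogue of the tree-valued processes of Aldous and Pitman (1998) and Abraham
and Delmas (2012). Discrete approximations were given by He and Ma (2012).

In this paper we reprove the main result of Li (2014), whose setting is the
following. The parameter set $T$ is one of $[0,a]$, $[0,a)$ and $[0,\infty)$.
For $q\in T$ we have a branching mechanism $\phi_q$ with parameters
$(b_q,\sigma,m_q)$, and
\[
\phi_{p,q}:=\phi_p-\phi_q=\int_p^q\zeta_\theta\,d\theta,\qquad p\le q.
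\]
Each $\zeta_\theta$ is an immigration mechanism, its parameters
$(\beta_\theta,n_\theta)$ are measurable in $\theta$, and
$\theta\mapsto\zeta_\theta'(0)$ is locally bounded. (Li also assumes that
$\zeta_\theta(\lambda)$ is continuous in $\theta$, which we do not need.) Thus
$\phi_{p,q}$ is an immigration mechanism, and
\begin{equation}\label{param}
m_q-m_p=\int_p^q n_\theta\,d\theta,\qquad
b_p-b_q=\int_p^q\Big[\beta_\theta+\int_0^\infty z\,n_\theta(dz)\Big]d\theta.
\end{equation}
Put $m(dy,dz)=\delta_0(dy)m_0(dz)+dy\,n_y(dz)$. We work on a space
$(\Omega,\F,\F_t,\bP)$ with the usual hypotheses, carrying three independent
$(\F_t)$-noises: a white noise $W$ with intensity $ds\,du$, and Poisson random
measures $N_0$ and $N_1$ with intensities $ds\,m(dy,dz)\,du$ and
$ds\,n(dz)\,du$. Here $s,z,u>0$ and $y\in T$, and $\tilde N_0$ denotes $N_0$
compensated. Fix a positive, increasing, right continuous function $\mu$ on
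$T$ and a positive, locally bounded Borel function $\rho$ on $[0,\infty)$. The
flow is defined by
\begin{equation}\label{sde}
\begin{aligned}
X_t(q)={}&\mu(q)-b_q\int_0^tX_{s-}(q)\,ds
 +\sigma\int_0^t\!\int_0^{X_{s-}(q)}W(ds,du)\\
&+\int_0^t\!\int_{[0,q]}\int_0^\infty\!\int_0^{X_{s-}(q)}
 z\,\tilde N_0(ds,dy,dz,du)+A_t,
\end{aligned}
\end{equation}
where
\[
A_t=h\int_0^t\rho(s)\,ds
 +\int_0^t\!\int_0^\infty\!\int_0^{\rho(s)}z\,N_1(ds,dz,du).
\]

Li's result has two halves. As $q$ varies, the paths $X(q)$ form an increasing
path-valued branching process with immigration (Theorem~5.1 there,
Theorem~\ref{thm:path} below). As $t$ varies, the measures with distribution
functions $q\mapsto X_t(q)$ form a nonlocal branching immigration
superprocess, characterized by a martingale problem (Theorems~6.1--6.3 there,
Section~\ref{sec5} below). The original proof of the first half shifts the
noises along $X(p)$, conditions on this entire path, and applies a theory of
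CBI-processes with random immigration rates built for the purpose. The proof
of the second half integrates the equations in $q$, passes to the limit in the
stochastic integrals, and changes variables by the random inverse of
$q\mapsto X_{s-}(q)$. Both halves draw on the general theory of superprocesses
in Li (2011). We know of no different proof. Stochastic flows are also treated
in the second edition Li (2022), which we have not been able to consult.

We replace all of these steps by two observations. First, for
$q_1<\dots<q_k$ the increments $X(q_i)-X(q_{i-1})$ are driven by disjoint
parts of the noise. Their joint Laplace functional is therefore given by a
triangular system of differential equations, and removing the last equation
gives the Markov property in $q$. Second, the cumulant equation of the
superprocess preserves step functions, and on them it is the same triangular
system. Beyond measure theory, we use only It\^o's formula, the inequalities
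of Doob and Gronwall, and Picard's theorem.

The individual techniques are known, and our contribution is the reduction
just described. The closest precedent is Theorem~3.3 of Dawson and Li (2012),
where It\^o's formula is applied to two increments of a flow with fixed
$\phi$. Li (2019, Section~8) uses It\^o's formula to compute the joint Laplace
transform of one CBI-process and its integral. Our increments form a multitype
CBI-process; for these processes and their Laplace transforms see Duffie et
al.\ (2003), Barczy et al.\ (2015) and Barczy and Palau (2023). To solve
\eqref{sde} we use the test functions of Yamada and Watanabe (1971), in the
one-sided form of Dawson and Li (2012), and an Euler scheme as in Deelstra and
Delbaen (1998) and Zhao (2008).

Section~\ref{sec2} derives existence, uniqueness and ordering of the solutions
from one estimate. The martingale is constructed in Section~\ref{sec3}. The
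two halves of the result are deduced from it in Sections~\ref{sec4}
and~\ref{sec5}.

The words positive, increasing and decreasing are meant in the weak sense,
$\int_p^q$ stands for $\int_{(p,q]}$, and $\bP$ also denotes expectation. The
constant $c$ may change from line to line. We write $\ip{\nu}{f}=\int f\,d\nu$,
and identify a path $w$ with the measure $w(s)\,ds$ and the function $\mu$
with the measure given by $\mu[0,q]=\mu(q)$. For $\lambda\in\mathbb R$ and a
function $G$ with bounded continuous first and second derivatives, set
\begin{align*}
L_\phi(\lambda)G(x)&=-b\lambda G'(x)+\tfrac12\sigma^2\lambda^2G''(x)
 +\int_0^\infty[G(x+\lambda z)-G(x)-\lambda zG'(x)]\,m(dz),\\
J_\psi(\lambda)G(x)&=h\lambda G'(x)
 +\int_0^\infty[G(x+\lambda z)-G(x)]\,n(dz).
\end{align*}
The bounded functions of this kind form the class $C_b^2$. If $G(x)=e^{-x}$ on
$[0,\infty)$, then
\begin{equation}\label{eigen}
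L_\phi(\lambda)G(x)=\phi(\lambda)e^{-x},\qquad
J_\psi(\lambda)G(x)=-\psi(\lambda)e^{-x},\qquad x,\lambda\ge0.
\end{equation}

\section{The solution flow}\label{sec2}

In this section we solve \eqref{sde} and show that the solutions are ordered.
For a positive predictable process $H$, let
\[
I^q_t(H)=-b_q\int_0^tH_s\,ds+\sigma\int_0^t\!\int_0^{H_s}W(ds,du)
+\int_0^t\!\int_{[0,q]}\int_0^\infty\!\int_0^{H_s}z\,\tilde N_0(ds,dy,dz,du).
\]
Then \eqref{sde} reads $X=\mu(q)+A+I^q(X_-)$. By \eqref{param}, for $p\le q$,
\begin{equation}\label{incr}
I_t^q(H)-I_t^p(H)=\int_p^q\beta_\theta\,d\theta\int_0^tH_s\,ds
+\int_0^t\!\int_p^q\!\int_0^\infty\!\int_0^{H_s}z\,N_0(ds,dy,dz,du).
\end{equation}
This is an increasing process with mean $(b_p-b_q)\|H\|_t$, where
$\|H\|_t=\int_0^t\bP[|H_s|]\,ds$.

Fix $q$ and write $I=I^q$. Apply Doob's $L^2$ inequality to the white noise
integral and to the jumps $z\le1$, and bound the other terms by their first
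moments. This gives
\begin{equation}\label{doob}
\bP\Big[\sup_{s\le t}|I_s(H)-I_s(K)|\Big]
\le c\big(\|H-K\|_t+\|H-K\|_t^{1/2}\big).
\end{equation}
Consequently, if $X=\mu(q)+A+I(H)$ and $H_s\le\sup_{r<s}|X_r|$, then
\begin{equation}\label{moment}
\bP\Big[\sup_{s\le t}|X_s|\Big]\le\big(\mu(q)+\bP[A_t]+c\big)e^{2ct}<\infty.
\end{equation}
To see this, stop $X$ when $|X|$ first exceeds $N$, use \eqref{doob} with
$K=0$ and $\sqrt x\le1+x$, apply Gronwall's inequality, and let $N\to\infty$.

\begin{prop}\label{prop:est}
Let $H,K$ be positive predictable processes with $\|H\|_t+\|K\|_t<\infty$ for
all $t$. Let $D=C+I(H)-I(K)$, where $C$ is c\`adl\`ag, adapted and decreasing,
with $C_0\le0$. Denote by $\varepsilon_s$ the distance from $H_s-K_s$ to the
interval with endpoints $0$ and $D_s$. Then, for every $\delta>0$,
\[
\bP[D_t^+]\le e^{ct}\big(2\delta+c_\delta\|\varepsilon\|_t\big),
\]
where $c$ depends only on $\phi_q$, and $c_\delta$ only on $\phi_q$ and
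$\delta$. In particular, if $\varepsilon=0$ almost everywhere, then almost
surely $D_t\le0$ for all $t$.
\end{prop}

\begin{proof}
Since $\int_0^\delta dx/x=\infty$, there is a $C^2$ function $g$ with $g=0$ on
$(-\infty,0]$, $g'=1$ on $[\delta,\infty)$, and $0\le g''(x)\le\delta/x$ for
$x>0$. It is positive and increasing, and $g(x)\ge x^+-\delta$.

Put $d_s=H_s-K_s$. The process $I(H)-I(K)$ has drift $-b_qd_s$, diffusion
coefficient $\sigma^2|d_s|$, and compensated jumps
$z\,\mathrm{sgn}(d_s)$ at rate $|d_s|m_q(dz)$. In It\^o's formula for $g(D)$
the increments of $C$ contribute negatively, because $g$ increases. Hence
\begin{gather*}
g(D_t)\le\int_0^t\Gamma(D_s,d_s)\,ds+\text{local martingale},\\
\Gamma(x,d):=d^+L_{\phi_q}(1)g(x)+d^-L_{\phi_q}(-1)g(x).
\end{gather*}
If $x\le d\le0$, then $\Gamma(x,d)=0$. If $0\le d\le x$, then
$d\,g''(x+z)\le\delta$ for all $z\ge0$, so
\[
\Gamma(x,d)\le|b_q|x+\frac\delta2\Big(\sigma^2+\int_0^1z^2\,m_q(dz)\Big)
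+x\int_1^\infty z\,m_q(dz)\le c(x+\delta).
\]
The functions $|L_{\phi_q}(\pm1)g|$ are bounded by a constant $c_\delta$, so
$\Gamma$ is $c_\delta$-Lipschitz in $d$. It follows that
$\Gamma(D_s,d_s)\le c(D_s^++\delta)+c_\delta\varepsilon_s$. By localization
and Fatou's lemma,
\[
\bP[D_t^+]+\delta\le2\delta+c_\delta\|\varepsilon\|_t
+c\int_0^t\big(\bP[D_s^+]+\delta\big)\,ds.
\]
The left side is locally bounded by \eqref{doob}, and Gronwall's inequality
gives the estimate. For the last assertion, let $\delta\to0$ and use right
continuity.
\end{proof}

\begin{theorem}\label{thm:flow}
For each $q\in T$, equation \eqref{sde} has a pathwise unique positive
c\`adl\`ag adapted solution $X(q)$. If $p\le q$, then almost surely
$X_t(p)\le X_t(q)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Any two solutions with parameters $p\le q$ obey \eqref{moment}, and
\begin{equation}\label{diff}
X(p)-X(q)=-\mu(p,q]-(I^q-I^p)(X_-(q))+I^p(X_-(p))-I^p(X_-(q)).
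\end{equation}
By \eqref{incr}, Proposition~\ref{prop:est} applies with $I=I^p$ and
$\varepsilon=0$ almost everywhere. This proves the ordering, and the case
$p=q$ proves uniqueness.

For existence, define $X^k=\mu(q)+A+I(H^k)$ recursively, with
$H^k_s=(X^k_{j/k})^+$ for $j/k<s\le(j+1)/k$. For such $s$, \eqref{doob} and
\eqref{moment} give $\bP[|X^k_s-X^k_{j/k}|]=O(k^{-1/2})$, uniformly on bounded
time intervals. So $\|H^k-(X^k)^+\|_t\to0$. The number $(X_s^k)^+-(X_s^l)^+$
lies between $0$ and $X_s^k-X_s^l$. Hence Proposition~\ref{prop:est} applies
to $D=X^k-X^l$ with
\[
\varepsilon\le|H^k-(X^k)^+|+|H^l-(X^l)^+|.
\]
Letting $k,l\to\infty$ and then $\delta\to0$, we get $\|X^k-X^l\|_t\to0$ by
symmetry. Thus $H^k$ converges in every $\|\cdot\|_t$ to a positive
predictable process $H$. By \eqref{doob}, $X^k$ converges to
$X:=\mu(q)+A+I(H)$, and so $H=X_-^+$ almost everywhere. Finally, apply
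Proposition~\ref{prop:est} to
\[
D=-X=-\mu(q)-A+I(0)-I(X_-^+).
\]
Since $-X^+=D\wedge0$, we have $\varepsilon=0$ almost everywhere. Therefore
$X\ge0$, and $X$ solves \eqref{sde}.
\end{proof}

\section{An exponential martingale}\label{sec3}

In this section we carry out the computation on which both halves of the
result rest. Fix $q_1<\dots<q_k$ in $T$. Write $X^0=0$, $X^i=X(q_i)$ and
$\xi^i=X^i-X^{i-1}\ge0$. Set
\[
(\psi_1,\rho^1)=(\psi,\rho),\qquad
(\psi_i,\rho^i)=(\phi_{q_{i-1},q_i},X^{i-1}),\quad 2\le i\le k.
\]
The next proposition says that $\xi^i$ branches according to $\phi_{q_i}$ and
receives immigrants according to $\psi_i$ at rate $\rho^i$.

\begin{prop}\label{prop:ito}
Let $S_s=U_s+\sum_iv_i(s)\xi^i_s$, where the $v_i$ are deterministic Lipschitz
functions and $U$ is adapted and absolutely continuous. For $G\in C_b^2$, the
process $G(S)$ is a local martingale plus the time integral of
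\begin{equation}\label{ito}
\Big(U'+\sum_{i=1}^kv_i'\xi^i\Big)G'(S)
+\sum_{i=1}^k\big[\xi^iL_{\phi_{q_i}}(v_i)+\rho^iJ_{\psi_i}(v_i)\big]G(S).
\end{equation}
\end{prop}

\begin{proof}
Subtracting the equations for $X^i$ and $X^{i-1}$ gives
\[
\xi^i=\xi^i_0+\big[I^{q_i}(X^i_-)-I^{q_i}(X^{i-1}_-)\big]+A^i,
\]
where $A^1=A$ and $A^i=(I^{q_i}-I^{q_{i-1}})(X^{i-1}_-)$ for $i\ge2$. At time
$s$ the bracket uses $W$ only for $u\in(X^{i-1}_{s-},X^i_{s-}]$. The bracket
and, for $i\ge2$, the process $A^i$ use $N_0$ only for $(y,u)$ in
\[
[0,q_i]\times(X^{i-1}_{s-},X^i_{s-}]
\qquad\text{and}\qquad
(q_{i-1},q_i]\times(0,X^{i-1}_{s-}],
\]
respectively, while $A^1$ uses only $N_1$. Since the $X^i$ are ordered, these
intervals are pairwise disjoint, and so are all these rectangles. The $2k$
processes thus have orthogonal continuous martingale parts and no common
jumps, and their contributions to It\^o's formula add.

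The $i$th bracket has drift $-b_{q_i}\xi^i$, diffusion coefficient
$\sigma^2\xi^i$ and compensated jumps at rate $\xi^im_{q_i}(dz)$. It
contributes $\xi^iL_{\phi_{q_i}}(v_i)G(S)$. By \eqref{incr} and the definition
of $A$, the drift and jump rate of $A^i$ are $\rho^i$ times the two parameters
of $\psi_i$. It contributes $\rho^iJ_{\psi_i}(v_i)G(S)$.
\end{proof}

For a branching mechanism $\phi$, a constant $\lambda\ge0$ and a bounded
positive Borel function $g$, the equation
$v(s)+\int_s^t\phi(v(r))\,dr=\lambda+\int_s^tg(r)\,dr$ has a unique bounded
positive solution on $[0,t]$. Indeed, extend $\phi$ by zero to $(-\infty,0)$,
so that it is locally Lipschitz, and solve backward from $t$ by Picard's
theorem. The solution stays positive because $g\ge0$, and it cannot explode
because $\phi(z)\ge bz$ for $z\ge0$.

Now fix $t>0$, constants $\lambda_i\ge0$ and bounded positive Borel functions
$f_i$ on $[0,t]$. Consider the system
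\begin{equation}\label{ode}
v_i(s)+\int_s^t\phi_{q_i}(v_i(r))\,dr=\lambda_i+\int_s^tg_i(r)\,dr,
\qquad g_i=\sum_{j\ge i}f_j+\sum_{j>i}\psi_j(v_j).
\end{equation}
Since $g_i$ involves only $v_{i+1},\dots,v_k$, the system has a unique bounded
positive solution, found in the order $v_k,\dots,v_1$.

\begin{theorem}\label{thm:mart}
Let $(v_i)$ solve \eqref{ode}. Then $\{e^{-S_s}:0\le s\le t\}$ is a
martingale, where
\[
S_s=\sum_{i=1}^kv_i(s)\xi^i_s+\sum_{i=1}^k\int_0^sf_i(r)X^i_r\,dr
+\int_s^t\psi(v_1(r))\rho(r)\,dr.
\]
\end{theorem}

\begin{proof}
We have $S\ge0$ and $\phi_{q_i}(v_i)-v_i'=g_i$ almost everywhere. By
\eqref{ito} and \eqref{eigen}, the drift of $e^{-S}$ is $e^{-S}$ times
\[
\sum_{i=1}^kg_i\xi^i-\sum_{j=1}^kf_jX^j-\sum_{j=2}^k\psi_j(v_j)X^{j-1}.
\]
This vanishes by the definition of $g_i$, because $X^j=\sum_{i\le j}\xi^i$. So
$e^{-S}$ is a local martingale with values in $[0,1]$, hence a martingale.
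\end{proof}

\section{The path-valued branching process}\label{sec4}

In this section we apply Theorem~\ref{thm:mart} with all $\lambda_i=0$. Let
$D^+$ be the Skorokhod space of positive c\`adl\`ag paths on $[0,\infty)$, and
let $B_c^+$ be the set of bounded positive Borel functions on $[0,\infty)$
with compact support. The functions $w\mapsto e^{-\ip{w}{f}}$, $f\in B_c^+$,
form a multiplicative class. They generate the Borel $\sigma$-algebra of
$D^+$, since
$w(t)=\lim_{\delta\downarrow0}\delta^{-1}\int_t^{t+\delta}w(s)\,ds$. So the
monotone class theorem applies to them.

For $f\in B_c^+$ and $p\le q$, define $u_qf$ and $u_{p,q}f$ in $B_c^+$ by
\begin{equation}\label{uq}
u_qf(s)+\int_s^\infty\phi_q(u_qf(r))\,dr=\int_s^\infty f(r)\,dr,
\qquad u_{p,q}f=f+\phi_{p,q}(u_qf).
\end{equation}
Given $f_1,\dots,f_k\in B_c^+$, choose $t$ beyond their supports and solve
\eqref{ode} with $\lambda_i=0$. The equality $\bP[e^{-S_t}]=e^{-S_0}$ becomes
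\begin{equation}\label{joint}
\bP\exp\Big\{-\sum_{i=1}^k\ip{X(q_i)}{f_i}\Big\}
=\exp\Big\{-\sum_{i=1}^kv_i(0)\xi_0^i-\int_0^t\psi(v_1(s))\rho(s)\,ds\Big\}.
\end{equation}

\begin{prop}\label{prop:kernel}
There is a unique Markov transition semigroup $\{\bP_{p,q}:p\le q\}$ on $D^+$
such that
\begin{equation}\label{kernel}
\int_{D^+}e^{-\ip{w'}{f}}\,\bP_{p,q}(w,dw')
=\exp\big\{-\mu(p,q]\,u_qf(0)-\ip{w}{u_{p,q}f}\big\},\qquad f\in B_c^+.
\end{equation}
\end{prop}

\begin{proof}
Let $\eta$ solve \eqref{sde} with $(\mu(q),\psi,\rho)$ replaced by
$(\mu(p,q],\phi_{p,q},w)$. By \eqref{joint} with $k=1$, the law of $w+\eta$
satisfies \eqref{kernel}. Uniqueness and measurability in $w$ follow from the
monotone class theorem. Adding $\int_s^\infty\phi_{p,q}(u_qf(r))\,dr$ to both
sides of the first equation in \eqref{uq} shows, as in Li (2014), that
\begin{equation}\label{comp}
u_pu_{p,q}f=u_qf.
\end{equation}
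For $p\le\theta\le q$ it follows that
\[
u_{p,\theta}u_{\theta,q}f
=f+\phi_{\theta,q}(u_qf)+\phi_{p,\theta}(u_qf)=u_{p,q}f.
\]
These two identities give the Chapman--Kolmogorov equation.
\end{proof}

This is the semigroup (4.6) of Li (2014), where a Markov process governed by
it is called a \textit{path-valued branching process with immigration}.

\begin{theorem}\label{thm:path}
The solution flow $\{X(q):q\in T\}$ of \eqref{sde} is a Markov process in
$D^+$ with transition semigroup $\{\bP_{p,q}:p\le q\}$.
\end{theorem}

\begin{proof}
Let $k\ge2$ in \eqref{joint}, and write $p=q_{k-1}$, $q=q_k$ and $f=f_k$. The
last equation of \eqref{ode} gives $v_k=u_qf$. The index $k$ enters each of
the other equations only through the sum $f_k+\psi_k(v_k)=u_{p,q}f$. Therefore
$(v_1,\dots,v_{k-1})$ solves the system for $q_1,\dots,q_{k-1}$ with the
functions
\[
f_1,\ \dots,\ f_{k-2},\ f_{k-1}+u_{p,q}f.
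\]
The right sides of \eqref{joint} for the two systems differ only by the factor
$e^{-v_k(0)\xi_0^k}$. With $F=\exp\{-\sum_{i<k}\ip{X(q_i)}{f_i}\}$, this says
that
\[
\bP\big[Fe^{-\ip{X(q)}{f}}\big]
=\bP\big[F\exp\{-\mu(p,q]\,u_qf(0)-\ip{X(p)}{u_{p,q}f}\}\big].
\]
By the monotone class theorem, the equality holds for every bounded $F$
measurable with respect to $\sigma(X(\theta):\theta\le p)$. In view of
\eqref{kernel}, this is the assertion.
\end{proof}

The mechanisms of the process can be read from \eqref{comp}, which gives
\[
u_{p,q}f=f+\int_p^q\zeta_\theta(u_\theta u_{\theta,q}f)\,d\theta,\qquad
\mu(p,q]\,u_qf(0)=\int_p^qu_\theta u_{\theta,q}f(0)\,\mu(d\theta).
\]
Thus the measures $X_t(q)\,dt$, indexed by $q$, have nonlocal branching
mechanisms $f\mapsto-\zeta_\theta(u_\theta f)$, immigration mechanisms
$f\mapsto u_\theta f(0)$ and immigration measure $\mu$.

\section{The nonlocal branching superprocess}\label{sec5}

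In this section we apply Theorem~\ref{thm:mart} with all $f_i=0$. Assume
$T=[0,a]$. Let $M(T)$ be the space of finite measures on $T$ with the weak
topology, and let $\|\cdot\|$ be the supremum norm. By a \textit{step
function} we mean
\begin{equation}\label{step}
f=\sum_{i=1}^k\lambda_i1_{T_i},\qquad
T_1=[0,q_1],\quad T_i=(q_{i-1},q_i],\quad q_k=a.
\end{equation}

\begin{prop}\label{prop:Y}
There is a c\`adl\`ag adapted process $Y$ in $M(T)$ such that, for each
$q\in T$, almost surely $Y_t[0,q]=X_t(q)$ for all $t\ge0$.
\end{prop}

\begin{proof}
Let $Q$ consist of $a$ and the rationals of $T$. Outside a null set the paths
$X(q)$, $q\in Q$, are ordered, and we define $Y_t$ by $Y_t(T)=X_t(a)$ and
\[
Y_t[0,p]=\inf\{X_t(q):q\in Q,\ q>p\},\qquad p<a.
\]
The means solve the linear equation
$\bP[X_t(q)]=\mu(q)+\bP[A_t]-b_q\int_0^t\bP[X_s(q)]\,ds$, whose coefficients
are right continuous in $q$. By the ordering, $\|X(q)-X(p)\|_t\to0$ as
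$q\downarrow p$. Then \eqref{diff}, \eqref{incr} and \eqref{doob} give
$\bP[\sup_{s\le t}|X_s(q)-X_s(p)|]\to0$. So $Y[0,p]$ and $X(p)$ are
indistinguishable.

In particular, $\ip{Y_t}{f}=\sum_i\lambda_i\xi^i_t$ for the step function
\eqref{step}. Outside one null set, this is c\`adl\`ag for all step functions
with $q_i\in Q$. Since $Y_t(T)$ is locally bounded, uniform approximation
gives the same for all $f\in C(T)$. The left limits are measures by Riesz's
theorem.
\end{proof}

For bounded positive Borel functions $f$ on $T$, define
\[
\Phi f(x)=\phi_0(f(x))-\Psi(x,f),\qquad
\Psi(x,f)=\int_T\zeta_\theta(f(x\vee\theta))\,d\theta.
\]
Since $\phi_0(\lambda)\ge b_0\lambda$ and
$0\le\zeta_\theta'\le\zeta_\theta'(0)\le c$, we have $-\Phi f\le c\|f\|$.
Moreover, for $f,g$ in a bounded set,
\begin{equation}\label{lip}
\|\Phi f-\Phi g\|\le c\|f-g\|,\qquad
|\Phi f(x)-\Phi f(y)|\le c\big(|f(x)-f(y)|+|x-y|\big).
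\end{equation}

\begin{theorem}\label{thm:super}
For every positive $f\in C(T)$, the equation
\begin{equation}\label{cum}
V_tf(x)=f(x)-\int_0^t\Phi V_sf(x)\,ds
\end{equation}
has a unique locally bounded positive solution. It is continuous in $x$, and
for $r\le t$,
\begin{equation}\label{lap}
\bP\big[e^{-\ip{Y_t}{f}}\,\big|\,\F_r\big]
=\exp\Big\{-\ip{Y_r}{V_{t-r}f}-\int_r^t\psi(V_{t-s}f(0))\rho(s)\,ds\Big\}.
\end{equation}
Thus $Y$ is an immigration superprocess with local branching mechanism
$\phi_0$, nonlocal branching mechanism $\Psi$, immigration mechanism
$f\mapsto\psi(f(0))$ and immigration rate $\rho$.
\end{theorem}

\begin{proof}
First let $f$ be a positive step function. If $x\in T_i$, then
$f(x\vee\theta)$ equals $\lambda_i$ for $\theta\le q_i$, and equals
$\lambda_j$ for $\theta\in T_j$ with $j>i$. Hence
\begin{equation}\label{split}
\Phi f(x)=\phi_{q_i}(\lambda_i)-\sum_{j>i}\psi_j(\lambda_j),\qquad x\in T_i.
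\end{equation}
So if $(v_i)$ solves \eqref{ode} with all $f_i=0$, then
$V_{t-s}f=\sum_iv_i(s)1_{T_i}$ solves \eqref{cum}. Formula \eqref{lap} is now
the martingale identity $\bP[e^{-S_t}\mid\F_r]=e^{-S_r}$.

By Gronwall's inequality, any locally bounded positive solutions of
\eqref{cum} satisfy $\|V_tf\|\le e^{ct}\|f\|$. By \eqref{lip}, they then
satisfy
\[
\|V_tf-V_tg\|\le c\|f-g\|,\qquad
|V_tf(x)-V_tf(y)|\le c\big(|f(x)-f(y)|+|x-y|\big)
\]
for $t,f,g$ in bounded sets. This gives uniqueness and continuity. It also
carries existence and \eqref{lap} from positive step functions to their
uniform limits, which include all positive $f\in C(T)$.

Finally, replace $Y_r$ by any $\nu\in M(T)$ on the right of \eqref{lap}. We
obtain the Laplace functional, at time $t-r$, of the process built from
$(\nu,\rho(r+\cdot))$ in place of $(\mu,\rho)$. These laws form a transition
semigroup, because $V_sV_t=V_{s+t}$ by uniqueness.
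\end{proof}

For constant $\rho$, \eqref{lap} is formula (6.12) of Li (2014). For variable
$\rho$, the term $V_sf(0)$ printed there should read $V_{t-s}f(0)$.

It remains to obtain the martingale problem, which is (6.10) of Li (2014) in
our notation. The uniqueness part is the standard duality argument; compare
Ethier and Kurtz (1986, Chapter~4).

\begin{theorem}\label{thm:mp}
Up to equality in law, $Y$ is the only c\`adl\`ag process in $M(T)$ with
$Y_0=\mu$ such that, for all $G\in C_b^2$ and $f\in C(T)$, the process
$G(\ip{Y_t}{f})$ is a local martingale plus the integral over $s\in[0,t]$ of
\begin{equation}\label{gen}
\Big\{\int_TY_s(dx)\Big[L_{\phi_0}(f(x))
+\int_TJ_{\zeta_\theta}(f(x\vee\theta))\,d\theta\Big]
+\rho(s)J_\psi(f(0))\Big\}G(\ip{Y_s}{f}).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{param},
$L_{\phi_q}-L_{\phi_p}=J_{\phi_{p,q}}=\int_p^qJ_{\zeta_\theta}\,d\theta$. For
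a step function $f$ and $x\in T_i$, the square bracket in \eqref{gen} is
therefore $L_{\phi_{q_i}}(\lambda_i)+\sum_{j>i}J_{\psi_j}(\lambda_j)$, just as
in \eqref{split}. So \eqref{gen} equals \eqref{ito} with $v_i=\lambda_i$ and
$U=0$. For $f$ in a bounded set, \eqref{gen} is dominated by
$c(X_s(a)+\rho(s))$. By \eqref{moment} the local martingales are martingales,
and dominated convergence extends this to $f\in C(T)$.

Conversely, let $Y$ be any solution, with filtration $(\F_s)$. It suffices to
prove \eqref{lap} for strictly positive $f\in C(T)$, since this determines the
finite-dimensional distributions. Fix $t$ and put $f_s=V_{t-s}f$. On bounded
sets $\Phi g\le\phi_0(g)\le cg$, so $f_s\ge e^{-ct}\min f>0$. Hence
\[
E(s,u)=e^{-\ip{Y_s}{f_u}}\qquad\text{and}\qquad
K(s,u)=\ip{Y_s}{\Phi f_u}E(s,u)
\]
are bounded, and $\partial_uE=-K$ by \eqref{cum}. For $s<s'$, use this
derivative for $E(s',s')-E(s',s)$, and use \eqref{gen} and \eqref{eigen} for
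$E(s',s)-E(s,s)$. It follows that $E(s',s')-E(s,s)$ has the same conditional
mean given $\F_s$ as
\[
\int_s^{s'}\big[K(u,s)-K(s',u)-\rho(u)\psi(f_s(0))E(u,s)\big]\,du.
\]
Sum over a partition and let the mesh tend to zero. Both $K(u,s)$ and
$K(s',u)$ tend boundedly to $K(u,u)$, because $s\mapsto f_s$ is continuous in
$C(T)$ and $Y$ is right continuous. So for $B\in\F_r$, the function
$y(s)=\bP[1_BE(s,s)]$ satisfies
\[
y(s)=y(r)-\int_r^s\rho(u)\psi(f_u(0))y(u)\,du,\qquad r\le s\le t.
\]
Solving this linear equation gives \eqref{lap}.
\end{proof}

When $T=[0,a)$ or $[0,\infty)$, apply this section to an increasing sequence
of intervals $[0,a_j]$ with union $T$. By Proposition~\ref{prop:Y} the
resulting processes are consistent under restriction. They define a vaguely
c\`adl\`ag process of Radon measures on $T$, whose restriction to each
$[0,a_j]$ is described by Theorems~\ref{thm:super} and~\ref{thm:mp}.

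\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}

\item \textsc{Abraham, R.} and \textsc{Delmas, J.-F.} (2012). A
continuum-tree-valued Markov process. \textit{Ann. Probab.} \textbf{40}
1167--1211.

\item \textsc{Aldous, D.} and \textsc{Pitman, J.} (1998). Tree-valued Markov
chains derived from Galton--Watson processes. \textit{Ann. Inst. Henri
Poincar\'e Probab. Stat.} \textbf{34} 637--686.

\item \textsc{Barczy, M.}, \textsc{Li, Z.} and \textsc{Pap, G.} (2015).
Stochastic differential equation with jumps for multi-type continuous state
and continuous time branching processes with immigration. \textit{ALEA}
\textbf{12} 129--169.

\item \textsc{Barczy, M.} and \textsc{Palau, S.} (2023). Distributional
properties of jumps of multi-type CBI processes. arXiv:2308.05639.

\item \textsc{Bertoin, J.} and \textsc{Le Gall, J.-F.} (2006). Stochastic
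flows associated to coalescent processes III: Limit theorems. \textit{Illinois
J. Math.} \textbf{50} 147--181.

\item \textsc{Dawson, D. A.} and \textsc{Li, Z.} (2006). Skew convolution
semigroups and affine Markov processes. \textit{Ann. Probab.} \textbf{34}
1103--1142.

\item \textsc{Dawson, D. A.} and \textsc{Li, Z.} (2012). Stochastic equations,
flows and measure-valued processes. \textit{Ann. Probab.} \textbf{40}
813--857.

\item \textsc{Deelstra, G.} and \textsc{Delbaen, F.} (1998). Convergence of
discretized stochastic (interest rate) processes with stochastic drift term.
\textit{Appl. Stochastic Models Data Anal.} \textbf{14} 77--84.

\item \textsc{Duffie, D.}, \textsc{Filipovi\'c, D.} and
\textsc{Schachermayer, W.} (2003). Affine processes and applications in
finance. \textit{Ann. Appl. Probab.} \textbf{13} 984--1053.

\item \textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1986). \textit{Markov
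Processes: Characterization and Convergence}. Wiley, New York.

\item \textsc{Fu, Z.} and \textsc{Li, Z.} (2010). Stochastic equations of
non-negative processes with jumps. \textit{Stochastic Process. Appl.}
\textbf{120} 306--330.

\item \textsc{He, H.} and \textsc{Ma, R.} (2012). Limit theorems for
continuous time branching flows. arXiv:1204.2755.

\item \textsc{Ji\v{r}ina, M.} (1958). Stochastic branching processes with
continuous state space. \textit{Czechoslovak Math. J.} \textbf{8} 292--313.

\item \textsc{Kawazu, K.} and \textsc{Watanabe, S.} (1971). Branching
processes with immigration and related limit theorems. \textit{Theory Probab.
Appl.} \textbf{16} 36--54.

\item \textsc{Li, Z.} (2011). \textit{Measure-Valued Branching Markov
Processes}. Springer, Heidelberg.

\item \textsc{Li, Z.} (2014). Path-valued branching processes and nonlocal
branching superprocesses. \textit{Ann. Probab.} \textbf{42} 41--79.
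arXiv:1203.6150.

\item \textsc{Li, Z.} (2019). Continuous-state branching processes with
immigration. arXiv:1901.03521.

\item \textsc{Li, Z.} (2022). \textit{Measure-Valued Branching Markov
Processes}, 2nd ed. Springer, Berlin.

\item \textsc{Pardoux, E.} and \textsc{Wakolbinger, A.} (2015). A path-valued
Markov process indexed by the ancestral mass. \textit{ALEA} \textbf{12}
193--212.

\item \textsc{Yamada, T.} and \textsc{Watanabe, S.} (1971). On the uniqueness
of solutions of stochastic differential equations. \textit{J. Math. Kyoto
Univ.} \textbf{11} 155--167.

\item \textsc{Zhao, J.} (2008). Strong solutions of a class of SDEs with
jumps. arXiv:0810.1908.

\end{list}}

\end{document}
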